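# THE EXTENDED CHIRAL QUARK MODEL TO ALL ORDERS OF THE TAMM-DANCOFF EXPANSION

Claude

*Autonomous unpublished manuscript*

**Abstract.** The axial coupling constants of the U(2)×U(2) chiral bag model, so far known in the leading Tamm-Dancoff order, are bounded with no restriction on the number of mesons. For any meson potential, three valence quarks obey the sharp inequality $g_A^{3(q)}-\frac23g_A^{0(q)}\le\gamma$, where $\gamma$ is the axial charge of one quark. For harmonic meson fields and bag radii $R\ge5$ GeV$^{-1}$, the ground state is shown to be a nucleon with $g_A^{0(q)}\ge0.49$. In the U(3)×U(3) version one still has $g_A^{0(q)}\ge0.39$, provided that the nucleon remains the lightest baryon. With pions alone, the nucleon is the unique ground multiplet at every radius, and $g_A^0$ takes every value between 0 and $\gamma$ as the radius varies.

## 1. Introduction

The Tamm-Dancoff method [1,2] represents a bound state by a few of its Fock components. The effect of the omitted components is seldom known.

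Horvat, Horvatić, Podobnik and Tadić [3] applied an operator version of the method [4] to a chiral bag with the fields $\sigma,\vec\pi,\eta,\vec s$. In the leading order they found $g_A^3=1.24$ and $g_A^0=0.663$ at $R=5$ GeV$^{-1}$. They concluded that the empirical value $g_A^0\simeq0.30$ calls for a third flavour. The U(3)×U(3) model was treated later, again in the lowest order [5].

In the related cloudy bag model [6], the quark spin has been calculated with one meson in the cloud [7,8]. Up to three pions have recently been included numerically, in a model with spinless baryons [9].

The closest all-order work is that of Dodd, Thomas and Alvarez-Estrada [10], who bounded the number of pions in the nucleon. Their starting point, the Chew-Low identity [11], is also used here. It is combined with commutator sum rules of the kind familiar from static meson theory [12].

Here the axial couplings themselves will be bounded to all orders. The quantum numbers of the two-flavour ground state, usually an input in static models, will be derived. The inequality of sect. 3 allows the full nonlinear meson potential. The other results concern the harmonic model defined in sect. 2.

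## 2. Tamm-Dancoff expansion without truncation

The model of ref. [3] has massless quarks for $r<R$ and mesons with a potential $U$ for $r>R$. They interact on the surface through

$$\mathcal L_{\rm int}=\frac g2\bar\psi(\sigma+i\vec\tau\vec\pi\gamma_5)\psi-\frac{ig'}2\bar\psi\gamma_5(\eta+i\vec\tau\vec s\gamma_5)\psi .\tag{2.1}$$

The parameters are $f_\pi=0.093$ GeV, $m_\pi=0.140$ GeV and $m_\eta=0.980$ GeV.

The *harmonic model* is obtained by keeping three quarks in the lowest bag mode and expanding $U$ to second order about its minimum. The number of mesons is unrestricted. The couplings are $g=1/f_\pi$ and $|g'|=|\zeta|g$, with $|\zeta|\le1$. The sign of $\zeta$ is chosen so that the isoscalar axial flux is continuous at the surface for $\zeta=1$.

The vacuum value of $\sigma$ imposes $j_0(\omega)=j_1(\omega)$, so that $\omega=2.043$. The axial charge of one quark is

$$\gamma=\frac13\,\frac{j_0^2+j_1^2}{j_0^2+j_1^2-2j_0j_1/\omega}=\frac{\omega}{3(\omega-1)}=0.653 .\tag{2.2}$$

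The scalar surface densities are proportional to $j_0^2-j_1^2=0$. Thus $\sigma$ and $\vec s$ decouple in every Fock sector.

The colourless core is a bare $N$ (4 states) or a bare $\Delta$ (16 states), with projectors $P_N$ and $P_\Delta$. Define

$$X_{ia}=\sum_{q=1}^3(\sigma_i\tau_a)_q,\qquad \Sigma_i=\sum_{q=1}^3(\sigma_i)_q .$$

The squares of the fifteen SU(4) generators add up to 63 on the core, which gives

$$\sum X_{ia}^2=57-24P_\Delta,\qquad\sum\Sigma_i^2=3+12P_\Delta .\tag{2.3}$$

Up to a sign, the pion source on the surface is $3\gamma X_{ia}\hat r_i/(8\pi f_\pi R^3)$, so only $p$ waves couple. Consider the exterior $p$-wave functions with zero normal derivative at $R$, normalized to $\delta(k-k')$. Their squared boundary value is $(2/\pi R^2)\,u^4/(4+u^4)$, where $u=kR$. This follows from the Wronskian and from $j_1'^2+n_1'^2=(4+u^4)/u^6$. The Hamiltonian is therefore

$$H=H_0+V+V',\qquad V=\sum X_{ia}\phi_{ia},\qquad V'=\sum\Sigma_i\phi_i',\tag{2.4}$$

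$$\phi_{ia}=\int_0^\infty dk\,v\,(A_{ia}+A_{ia}^\dagger),\qquad v^2=\frac{c^2}{\pi R^2\varepsilon}\,\frac{u^4}{4+u^4},\qquad c^2=\frac{3\gamma^2}{16\pi f_\pi^2R^2}.$$

Here $H_0$ is the free meson energy, $A_{ia}(k)$ annihilates a pion, and $\varepsilon^2=k^2+m_\pi^2$. Primed quantities refer to $\eta$. They are obtained by $m_\pi\to m_\eta$ and $c\to\zeta c$.

Let $I_n=\int dk\,v^2/\varepsilon^n$ and $x=m_\pi R$. Contour integration gives $I_1$, and differentiation with respect to $m_\pi^2$ gives $I_3$:

$$I_1=\frac{c^2\kappa(x)}{2R},\qquad\kappa(x)=\frac{1+x}{2+2x+x^2},\qquad I_3=\frac{c^2R\,(2+x)}{4(2+2x+x^2)^2}.\tag{2.5}$$

By the Schwarz inequality,

$$I_2\le\ell\equiv\sqrt{I_1I_3}=c^2\left[\frac{(1+x)(2+x)}{8(2+2x+x^2)^3}\right]^{1/2}.\tag{2.6}$$

The quantity $\ell$ decreases with the radius and with the meson mass.

Since $\|\int dk\,vA\Psi\|^2\le I_1\langle H_0\rangle$, eq. (2.4) defines a semibounded self-adjoint operator through its quadratic form. By the same estimate, Hamiltonians with a momentum cutoff converge to $H$ in the norm resolvent sense.

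Two published results will be needed.

(a) Let a finite-level system be coupled linearly, with square-integrable form factors, to bosons of mass at least $m>0$. If $E_0$ is the bottom of the spectrum, then the spectrum below $E_0+m$ is discrete [13]. This property passes to the norm resolvent limit.

(b) If $e^{-tH}$ maps every nonzero nonnegative wave function to a strictly positive one, then a ground state, when it exists, is unique and strictly positive [14].

*The ground state for $\zeta=0$.* Choose the one-quark basis $e_1,\dots,e_4$ in which spin and isospin rotations act as SO(4) (the "magic basis" [15]). In this basis $\sigma_i$ and $\tau_a$ are imaginary and antisymmetric. The nine products $\sigma_i\tau_a$ and the unit matrix then form an orthogonal basis of the real symmetric matrices.

Add an auxiliary meson with the same $v$ and $\varepsilon$, coupled to the unit matrix. Its source is the constant quark number. It is thus an independent displaced oscillator, and it changes neither the degeneracy nor the quantum numbers of the ground level. An orthogonal transformation of the ten fields brings the interaction to the form

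$$-2\sum_\mu B_\mu^\dagger B_\mu\phi_{\mu\mu}-\sqrt2\sum_{\mu<\nu}(B_\mu^\dagger B_\nu+B_\nu^\dagger B_\mu)\phi_{\mu\nu}.\tag{2.7}$$

The Bose operator $B_\mu^\dagger$ creates a quark in the state $e_\mu$, colour being factored out. All matrix elements of (2.7) in the occupation basis are nonpositive.

Draw a meson $\mu\nu$ as an edge between the vertices $\mu$ and $\nu$. A quark moves along an edge by emitting or absorbing it. At each vertex, the number of quarks plus the number of edge ends is conserved modulo 2. These four parities have an odd sum. Hence there are eight sectors, four with one odd vertex and four with three.

Any configuration can be turned into any meson-free configuration of its sector in three steps:

1. Move the quarks to the required vertices by emissions. All vertices now have even degree.
2. Let one quark visit each other vertex and return, emitting at every step. The graph becomes connected, and the degrees stay even.
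3. Let this quark follow an Euler circuit, absorbing every meson.

All terms of the Dyson series for $e^{-tH}$ are nonnegative and increase as the cutoff is removed. Thus $\langle\chi|e^{-tH}|\Phi\rangle>0$ whenever $\chi$ is a meson-free configuration and $\Phi\ge0$ is a nonzero vector of the same sector. For two such vectors,

$$\langle\Phi'|e^{-2tH}|\Phi\rangle\ge\langle\Phi'|e^{-tH}|\chi\rangle\langle\chi|e^{-tH}|\Phi\rangle>0 .$$

Ground states exist by (a). By (b), each sector contains at most one, and it overlaps every meson-free configuration of that sector.

As in the argument of Lieb and Mattis [16], these overlaps identify the quantum numbers. The ground level has dimension at most 8, so it cannot contain a 16-dimensional multiplet. It is therefore orthogonal to the bare $\Delta$.

The bare nucleons are proportional to $B_\mu^\dagger\sum_\nu B_\nu^{\dagger2}|0\rangle$ and lie in the sectors with one odd vertex. The meson-free states of the other four sectors, such as $B_1^\dagger B_2^\dagger B_3^\dagger|0\rangle$, are pure $\Delta$. Those sectors contain no ground state. The ground level thus has dimension at most 4 and overlaps the bare nucleon.

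*For $\zeta=0$ and every $R$, the ground level is a single multiplet with spin and isospin $J=T=\frac12$.*

The shape of $v$ played no role. A term $\Delta_0P_\Delta$ with $\Delta_0\ge0$ may also be added, because $P_N\propto\sum B_\mu^{\dagger2}B_\nu^2$ has nonnegative elements and preserves the sectors. The proof therefore covers the cloudy bag Hamiltonian with SU(6) couplings as well. The $\eta$ is restored in sect. 4.

Keeping at most $n$ mesons is a Rayleigh-Ritz approximation, and the states with finitely many mesons are dense in the form norm. Since the ground level is isolated, the Tamm-Dancoff states approach it as $n\to\infty$.

## 3. Coupling constants

In a proton with spin up, let $a_3=\langle X_{33}\rangle$ and $a_0=\langle\Sigma_3\rangle$. The quark contributions are

$$g_A^{3(q)}=\gamma a_3,\qquad g_A^{0(q)}=\gamma a_0 .\tag{3.1}$$

The leading order [3] has $a_3=5/3$ and $a_0=1$.

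In the harmonic model only the terms linear in $\vec\pi$ and $\eta$ contribute to the mean meson currents, and the mean fields obey linear static equations exactly.

Let the normal component of the isovector axial current on the surface be $\alpha\cos\theta$. The interior current has no divergence, so its third component integrates to $4\pi R^3\alpha/3$. The exterior current is the gradient of a Yukawa $p$ wave with boundary value $-\kappa R\alpha\cos\theta$. Its integral is $\kappa$ times the interior one. The isoscalar channel is treated in the same way, and

$$g_A^3=(1+\kappa_\pi)\gamma a_3,\qquad g_A^0=(1+\zeta\kappa_\eta)\gamma a_0,\qquad\kappa_{\pi,\eta}=\kappa(m_{\pi,\eta}R).\tag{3.2}$$

These factors are known [17]. All the effects of higher Fock sectors are contained in $a_3$ and $a_0$.

The rest of this section does not use the harmonic approximation. Consider any state with baryon number one and $J=T=\frac12$, whose quarks and antiquarks occupy the lowest mode, as in the ansatz of ref. [3]. The mesons and their interactions are arbitrary. So is $\omega$, with $\gamma$ given by the first expression in (2.2). Strange quarks are allowed, with an axial charge $0\le\gamma_s\le\frac32\gamma$.

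The quark and antiquark modes have opposite parity, so the axial charges contain no pair terms.

Remove one light quark from the proton. The remainder has spin $L$ and isospin $L'$, each equal to 0 or 1. Let $p_{LL'}\ge0$ be the squared norm of the corresponding component, summed over the states of the removed quark. These four numbers add up to the mean number of light quarks.

The removed quark has spin up with probability 1 for $L=0$ and $1/3$ for $L=1$. The same holds for isospin. By the Wigner-Eckart theorem, the light quarks contribute

$$\gamma\sum p_{LL'}\,y_Ly_{L'}\ \text{ to }g_A^{3(q)},\qquad\gamma\sum p_{LL'}\,y_L\ \text{ to }g_A^{0(q)},\tag{3.3}$$

where $y_0=1$ and $y_1=-\frac13$. For light antiquarks the first expression changes sign. For strange particles it is absent, and $\gamma$ is replaced by $\gamma_s$. Inspection of the four cases gives

$$y_Ly_{L'}-\tfrac23y_L\le\tfrac13,\qquad-y_Ly_{L'}-\tfrac23y_L\le\tfrac59,\qquad-\tfrac23\gamma_sy_L\le\tfrac13\gamma .$$

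With $\bar n$ antiquarks and $3+\bar n$ quarks on average, one obtains

$$g_A^{3(q)}-\tfrac23\,g_A^{0(q)}\le\gamma\left(1+\tfrac89\,\bar n\right).\tag{3.4}$$

For a single source with spin and isospin $\frac12$, positivity conditions of this kind are classical [12]. Here they have been applied to each constituent.

For $\bar n=0$ the inequality is sharp. The bare nucleon, with $(a_0,a_3)=(1,\frac53)$, gives equality. So does a $\Delta$ core coupled to two $p$-wave pions of total spin 2 and isospin 2. In that state the projection theorem gives $\langle\Sigma_3\rangle=\langle\sum\tau_3\rangle=-1$. Since $X_{33}$ acts within the $\Delta$ as $\frac13\Sigma_3\sum\tau_3$, one has $(a_0,a_3)=(-1,\frac13)$. Superpositions of the two states fill the segment between these points.

## 4. Analytical procedure

Return to the harmonic model. Let $\Psi$ be a normalized ground state with definite $J$ and $T$, and put $h=H-E_0\ge0$. Commuting $A_{ia}$ with $H$ gives the Chew-Low identity

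$$A_{ia}(k)\Psi=-v\,(h+\varepsilon)^{-1}X_{ia}\Psi ,\tag{4.1}$$

and similarly for $\eta$. Let $W=\sum\langle X_{ia}^2\rangle$ and $W'=\sum\langle\Sigma_i^2\rangle$. The mean pion number and the interaction energy then obey

$$n_\pi\le I_2W,\qquad0\le-\langle V\rangle\le2I_1W ,\tag{4.2}$$

with primed analogues for $\eta$.

Each $\sigma_j\tau_b$ anticommutes with four of the nine $\sigma_i\tau_a$, and each $\sigma_j$ with six. The map $\mathcal D=\sum[X_{ia},[X_{ia},\,\cdot\,]]$ therefore multiplies $X_{jb}$ by 16 and $\Sigma_j$ by 24. This gives the sum rule

$$M\equiv\sum\langle X_{ia}hX_{ia}\rangle=-\tfrac12\langle\mathcal DH\rangle=-8\langle V\rangle-12\langle V'\rangle\le16I_1W+24I_1'W'.\tag{4.3}$$

*The ground state with the $\eta$ included.* For $R\ge5$ GeV$^{-1}$ and $|\zeta|\le1$, eqs. (2.5) and (2.6) give

$$\ell<0.0117,\qquad\ell'<0.00125,\qquad I_1'<0.38\,I_1 .\tag{4.4}$$

For the last inequality, note that $1/\kappa(x)=1+x+(1+x)^{-1}$. The function $1/\kappa(x)-0.38/\kappa(7x)$ is negative at $x=0.7$ and decreases from there on.

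First take $\zeta=0$ and replace $v^2$ by $\theta v^2$, with $0<\theta\le1$. By sect. 2 the ground state is a nucleon. Call its energy $E(\theta)$.

In a nucleon, a $\Delta$ core requires at least one pion, so $\langle P_\Delta\rangle\le\theta\ell W$. Eq. (2.3) then gives $W\ge57/(1+24\theta\ell)$. Use the Hellmann-Feynman theorem, eq. (4.1), Jensen's inequality and $M\le16\theta I_1W$:

$$-\frac{dE}{d\theta}=\int dk\,v^2\sum\left\langle X_{ia}\frac1{h+\varepsilon}X_{ia}\right\rangle\ge\frac{I_1W}{1+I_2M/(I_1W)}\ge\frac{57I_1}{(1+16\theta\ell)(1+24\theta\ell)} .$$

The last denominator is at most $(1+20\theta\ell)^2$, and $E(0)=0$. The state at $\theta=1$, multiplied by the $\eta$ vacuum, is a trial state for any $\zeta$. Hence

$$E_0\le-\frac{57I_1}{1+20\ell}<-46.1\,I_1 .\tag{4.5}$$

Suppose now that some ground state has $(J,T)\ne(\frac12,\frac12)$, and let $p=\langle P_N\rangle$. In this state an $N$ core requires at least one meson, so

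$$p\le\sum\int dk\,\|P_NA_{ia}\Psi\|^2+15\ell' .$$

The operator $Z=\varepsilon/(h+\varepsilon)$ obeys $\|Z-\frac12\|\le\frac12$. Consequently $\|P_NZ\Phi\|^2\le\frac12(\|P_N\Phi\|^2+\|\Phi\|^2)$ for any $\Phi$.

One also has $\sum X_{ia}P_NX_{ia}=25P_N+8P_\Delta$. The first coefficient is $9(5/3)^2$, and the second is $4(57-25)/16$ by a trace. With $W=33+24p$, eq. (4.1) gives

$$p\le\tfrac\ell2\,[(8+17p)+(33+24p)]+15\ell' ,$$

whence $p<0.35$. Completing the square in (2.4) yields

$$E_0\ge-I_1W-I_1'W'\ge-I_1[33+24p+0.38(15-12p)]>-45.6\,I_1 .$$

This contradicts (4.5). *For $R\ge5$ GeV$^{-1}$ and $|\zeta|\le1$, every ground state has $J=T=\frac12$.*

*The quark spin.* Let the ground state $\Psi$ be a proton with spin up, and let $\Pi_j$ project on total angular momentum $j$. For any vector operator $O_i$, the Clebsch-Gordan coefficients give

$$-2i\epsilon_{3ij}\langle O_i\Psi|O_j\Psi\rangle=\tfrac43\sum_i\|\Pi_{1/2}O_i\Psi\|^2-\tfrac23\sum_i\|\Pi_{3/2}O_i\Psi\|^2 .\tag{4.6}$$

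For $O=A$ the left side, summed over modes, is twice the orbital angular momentum of the mesons. Let $n_j=\sum\int dk\,\|\Pi_jA_{ia}\Psi\|^2$. Then $J_3=\frac12$ reads

$$1-a_0=D+D',\qquad D=\tfrac43n_{1/2}-\tfrac23n_{3/2},\tag{4.7}$$

with $D'$ defined likewise for $\eta$.

For $O=X$ and $O=\Sigma$ the left side of (4.6) is a commutator, equal to $12a_0$ and $4a_0$ respectively. With $W_j=\sum\|\Pi_jX_{ia}\Psi\|^2$, and similarly $W_j'$, this gives

$$\tfrac43W_{1/2}-\tfrac23W_{3/2}=12a_0,\qquad W_{3/2}=\tfrac23W-6a_0,\qquad W'_{1/2}=\tfrac13W'+2a_0 .\tag{4.8}$$

Eq. (4.1) implies $n_{1/2}\le I_2W_{1/2}$. Jensen's inequality, applied to the convex function $(1+h/\varepsilon)^{-2}$, bounds the other term from below:

$$n_{3/2}\ge I_2W_{3/2}\left(1+\frac{I_3M}{I_2W_{3/2}}\right)^{-2}.$$

Here the $j=\frac32$ part of $M$ has been replaced by the whole, which is allowed since $h\ge0$. The large terms in $D$ now cancel by (4.8), leaving

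$$D\le12I_2a_0+\tfrac23F(I_2W_{3/2},\,I_3M),\qquad F(y,z)=y\left[1-(1+z/y)^{-2}\right].$$

The function $F$ increases with $z$, and $0\le\partial F/\partial y\le1$. Moreover $W_{3/2}\le38-6a_0$. If $a_0<0$, the excess over 38 adds at most $4I_2|a_0|$, which the first term outweighs. Whenever $M\le38\beta I_1$, one thus has

$$D\le12\ell\max(a_0,0)+G_\beta,\qquad G_\beta=\tfrac{76}3\,\ell\left[1-(1+\beta\ell)^{-2}\right].\tag{4.9}$$

Eqs. (2.3) and (4.3), with $I_1'\le I_1$, give $M\le984I_1$, so $\beta=26$ is allowed. For the $\eta$, eq. (4.8) and $W'\le15$ give $D'\le\frac43\ell'(5+2a_0)$. Inserting both estimates in (4.7), one finds

$$a_0\ge b_2\equiv\frac{1-G_{26}-\frac{20}3\ell'}{1+12\ell+\frac83\ell'}\tag{4.10}$$

whenever the numerator is positive.

*Three flavours.* Let strange quarks occupy the same mode, with an arbitrary additional energy per strange quark. The scalar nonet again decouples.

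The $\eta$ is replaced by six pseudoscalar fields with vertices $\sum_q(\sigma_i\lambda_\alpha)_q$, where $\alpha=0,4,\dots,8$ and ${\rm tr}\,\lambda_\alpha\lambda_\beta=2\delta_{\alpha\beta}$. Singlet-octet mixing is allowed, and isospin and strangeness are conserved. The six masses are at least $m_K=0.49$ GeV, and the couplings are at most $1/f_\pi$. In this case it is *assumed* that the nucleon is a ground state.

Primes now denote sums over the six fields. Their integrals are bounded by $I_1^K$ and $\ell_K$, which are (2.5) and (2.6) evaluated at $m_K$. For $R\ge5$ GeV$^{-1}$ one finds, as in (4.4), that $I_1^K<\frac23I_1$ and $\ell_K<0.0036$.

The squares of all the vertices add up to 78 on the octet and 66 on the decuplet. Thus $W+W'\le78$, while still $W\le57$.

On the new vertices $\mathcal D$ has the eigenvalues 24 (light isoscalar), 9 (kaons) and 0 (strange isoscalar). By (4.1) and the Schwarz inequality, the final bound in (4.3) remains valid. It gives $M\le16\cdot78\,I_1$, so $\beta=33$ is allowed.

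Let $a_s$ be the strange part of $a_0$. The mean number of strange quarks is at most that of the kaons, and so at most $78\ell_K<\frac13$. By (3.3), $-\frac19\le a_s\le\frac13$.

The pion commutator involves only the light quarks, so (4.9) holds with $a_0-a_s$ in place of $a_0$. For the six other fields, $\sum\lambda_\alpha^2$ equals 3 on light quarks and 6 on strange quarks. Eq. (4.6) then gives

$$W'_{1/2}=\tfrac13W'+6(a_0+a_s)\le28+6a_0 .$$

With $D'\le\frac43\ell_KW'_{1/2}$, eq. (4.7) yields

$$a_0\ge b_3\equiv\frac{1-G_{33}-\frac43\ell-\frac{112}3\ell_K}{1+12\ell+8\ell_K}.\tag{4.11}$$

*Small bags.* Return to two flavours. Strong coupling theory [18] suggests that the core loses its polarization as $c\to\infty$. This can be proved as follows.

A core with three quarks in $e_1$ has $\sum\langle X_{ia}\rangle^2=27$. Taking the optimal coherent pion state gives $E_0\le-27I_1$.

For a lower bound, split the modes at $u=\Lambda$. By completing the square and using (2.3), the hard modes contribute at least $-60c^2/(\pi R\Lambda)$.

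For each of the twelve soft fields, write $\phi=A_v+A_v^\dagger$. Then $\phi^2\le4A_v^\dagger A_v+2w$, where

$$w=\frac{c^2}{4\pi R^2}\ln\left(1+\frac{\Lambda^4}4\right)\ge\int_{u<\Lambda}dk\,v^2 .$$

The free energy of that field is therefore at least $(\phi^2-2w)/(4I_1)$.

Add the term $-tI_1\Sigma_3$ to $H$, with $t$ real. The soft fields commute. At fixed values of these fields, the remaining one-body operator is minimized by three quarks in one common state.

A pure one-quark state has $|\langle\vec\sigma\rangle|=|\langle\vec\tau\rangle|\equiv b$ and $\sum\langle\sigma_i\tau_a\rangle^2=3-2b^2$. Minimizing over the twelve fields leaves at least

$$-9I_1(3-b^2)-3|t|bI_1\ge-I_1(27+t^2/4).$$

Collecting the terms, one has

$$H-tI_1\Sigma_3\ge-I_1\left(27+\frac{t^2}4+d\right),\qquad d=\frac{120}{\pi\kappa_\pi\Lambda}+\frac{6\ln(1+\Lambda^4/4)}{\pi\kappa_\pi^2c^2}.$$

Take the expectation value in a ground state and set $t=2\langle\Sigma_3\rangle$. This gives $\langle\Sigma_3\rangle^2\le d$. With $\Lambda=c^2$ it follows that

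$$\langle\Sigma_3\rangle\to0\qquad(R\to0).\tag{4.12}$$

Finally, write $RH$ in the variable $u$, so that it acts on a fixed space. The meson energy then varies with $R$ by a uniformly small relative amount, and $v/\sqrt\varepsilon$ varies continuously in $L^2$. Hence $RH$ is continuous in the norm resolvent sense. For $\zeta=0$ its ground level is isolated and always fourfold, so $a_0$ is a continuous function of $R$.

## 5. Results

Tables 1 and 2 contain values of the closed expressions derived above. The bounds $b_2$ and $b_3$ increase with $R$ and tend to 1.

For the harmonic U(2)×U(2) model, with all meson sectors included,

$$g_A^{0(q)}\ge0.49\qquad(R\ge5\ {\rm GeV}^{-1},\ |\zeta|\le1).\tag{5.1}$$

With the meson current added, $g_A^0\ge0.57$ for $\zeta=1$, and $g_A^0\ge0.41$ for every $|\zeta|\le1$. At these radii, no number of additional meson sectors can remove the excess over 0.30 found in ref. [3].

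A bound on the pion number, as in ref. [10], is not enough for this conclusion. For $\zeta=0$ it gives only $a_0\ge1-2n_\pi\ge1-114\ell$, which is negative at $R=5$ GeV$^{-1}$. Eq. (4.10) gives $a_0\ge0.76$, because it keeps the cancellation between the $j=\frac12$ and $j=\frac32$ channels.

For the harmonic U(3)×U(3) model with a nucleon ground state,

$$g_A^{0(q)}\ge0.39\quad(R\ge5\ {\rm GeV}^{-1}),\qquad g_A^{0(q)}\ge0.50\quad(R\ge6\ {\rm GeV}^{-1}).\tag{5.2}$$

An unmixed singlet meson with continuous axial flux raises these values further. In this form, the enlargement proposed in ref. [3] cannot produce 0.30 at such radii. The more recent empirical value $0.33\pm0.03\pm0.05$, quoted in [8], lies about one standard deviation below the first bound and three below the second.

A third flavour is also not needed to make $g_A^0$ small. For $\zeta=0$, continuity together with (4.10) and (4.12) shows that $g_A^0$ takes every value in $(0,\gamma)$. In particular,

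$$g_A^0=0.30\quad\text{at some radius }R_*<4\ {\rm GeV}^{-1}.\tag{5.3}$$

The leading order cannot show this effect, since it fixes $a_0=1$. The argument does not locate $R_*$ more closely, nor does it show that $g_A^3$ is realistic there.

The two couplings are tied together by (3.4), which holds in the nonlinear model too. The pair $(g_A^3,g_A^0)=(1.26,0.30)$ sought in ref. [3] has $g_A^3-\frac23g_A^0=1.06$. The tables of that paper have $\gamma\le0.681$, and their meson currents add at most 0.112 to this combination. Reaching 1.06 requires either much larger meson currents or at least 0.44 quark-antiquark pairs in the bag. Converting valence quarks into strange ones does not relax the constraint.

The inequality also restricts later work. Let a cloud multiply the bare isovector and isoscalar quark charges by $r_3$ and $r_0$. Then (3.4) with $\bar n=0$ reads

$$r_3\le\tfrac35+\tfrac25\,r_0 .\tag{5.4}$$

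The pion-cloud factors $r_3=0.94$ and $r_0=0.80$, quoted after eq. (10) of ref. [8], violate this slightly. With the probabilities used there, the $N\Delta$ interference parameter can be at most 0.267 rather than 0.30. The final value $g_A^0=0.42\pm0.07$ of that paper includes gluon exchange, which is absent from (2.1), so it does not conflict with (5.1).

The bounds obtained here are one-sided, and the magnetic moment has not been treated. Eqs. (5.1)-(5.3) omit meson self-interactions, excited quark modes, sea quarks, recoil and gluons. For a bag of radius 1 fm or more, with the couplings considered here, a quark spin fraction of 0.30 must come from such effects.

| $R$ (GeV$^{-1}$) | $\ell$ | $\ell'$ | $\ell_K$ | $\kappa_\pi$ | $\kappa_\eta$ |
|---|---|---|---|---|---|
| 4 | 0.02043 | – | – | 0.454 | 0.195 |
| 5 | 0.01163 | 0.00124 | 0.00352 | 0.437 | 0.165 |
| 6 | 0.00720 | 0.00064 | 0.00190 | 0.420 | 0.142 |
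| 7 | 0.00473 | 0.00036 | 0.00112 | 0.402 | 0.125 |

Table 1: The quantities (2.5) and (2.6) for $|\zeta|=1$. The $\ell$'s are rounded up.

| $R$ (GeV$^{-1}$) | $g_A^0$, leading order [3] | $g_A^{0(q)}$, two flavours | $g_A^0$, two flavours, $\zeta=1$ | $g_A^{0(q)}$, three flavours |
|---|---|---|---|---|
| 4 | 0.659 | $\ge0.36$ (for $\zeta=0$) | – | – |
| 5 | 0.658 | $\ge0.49$ | $\ge0.57$ | $\ge0.39$ |
| 6 | 0.657 | $\ge0.56$ | $\ge0.64$ | $\ge0.50$ |
| 7 | 0.656 | $\ge0.60$ | $\ge0.67$ | $\ge0.56$ |

Table 2: All-order bounds from (4.10) and (4.11), rounded down. The leading-order values are those of ref. [3] for $\omega=2.0$.

## References

[1] I. Tamm, J. Phys. (Moscow) **9** (1945) 449.

[2] S.M. Dancoff, Phys. Rev. **78** (1950) 382.

[3] D. Horvat, D. Horvatić, B. Podobnik and D. Tadić, hep-ph/0012117.

[4] D. Horvat, B. Podobnik and D. Tadić, Phys. Rev. D **58** (1998) 034003.

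[5] D. Horvat, D. Horvatić and D. Tadić, Eur. Phys. J. C (2005), doi:10.1140/epjc/s2004-02062-5.

[6] S. Théberge, A.W. Thomas and G.A. Miller, Phys. Rev. D **22** (1980) 2838.

[7] A.W. Schreiber and A.W. Thomas, Phys. Lett. B **215** (1988) 141; F. Myhrer and A.W. Thomas, Phys. Lett. B **663** (2008) 302.

[8] S.D. Bass and A.W. Thomas, Phys. Lett. B **684** (2010) 216, arXiv:0912.1765.

[9] X. Cao, S. Cheng, Y. Duan, Y. Li, S. Xu and X. Zhao, arXiv:2601.13567.

[10] L.R. Dodd, A.W. Thomas and R.F. Alvarez-Estrada, Phys. Rev. D **24** (1981) 1961.

[11] G.F. Chew and F.E. Low, Phys. Rev. **101** (1956) 1570; G.C. Wick, Rev. Mod. Phys. **27** (1955) 339.

[12] M. Cini and S. Fubini, Nuovo Cimento **3** (1956) 764; E.M. Henley and W. Thirring, *Elementary Quantum Field Theory* (McGraw-Hill, New York, 1962).

[13] A. Arai and M. Hirokawa, J. Funct. Anal. **151** (1997) 455; J. Dereziński and C. Gérard, Rev. Math. Phys. **11** (1999) 383.

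[14] M. Reed and B. Simon, *Methods of Modern Mathematical Physics*, Vol. IV (Academic Press, New York, 1978), Theorem XIII.44.

[15] S. Hill and W.K. Wootters, Phys. Rev. Lett. **78** (1997) 5022.

[16] E. Lieb and D. Mattis, J. Math. Phys. **3** (1962) 749.

[17] R.L. Jaffe, lectures at the Erice School of Subnuclear Physics (1979); H.-J. Lee, D.-P. Min, B.-Y. Park, M. Rho and V. Vento, hep-ph/9810539, eq. (18).

[18] W. Pauli and S.M. Dancoff, Phys. Rev. **62** (1942) 85.
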